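# Exact bounds on MSSM dark matter couplings from LHC dilepton endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider neutralino dark matter in the MSSM with decoupled sfermions, where the LHC could see two endpoints in the dilepton invariant mass distribution. What such data imply for dark matter searches has so far been found by sampling at benchmark points. We prove that, at tree level, the first and third neutralino masses bound the $Z$ coupling $Q$ of the lightest neutralino from above and below. The bounds hold for any composition and any CP phases, provided that $m_3\sin2\beta<m_1$. For real parameters and gaugino masses of equal sign we obtain the sharp inequality $Q\ge|\cos2\beta|\,s_W^2m_Z^2/(m_3^2-m_1^2)$. Lower bounds on the Higgs coupling and the annihilation cross-section follow. At the focus point benchmark, the endpoint shapes exclude the higgsino solution and confine the spin-dependent cross-section of the bino solution to a range of about a factor of three. None of the bounds uses a prior or a gluino branching ratio.

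**Keywords:** MSSM, Dark Matter, Supersymmetry Phenomenology

## 1 Introduction

A stable neutral particle found at the LHC could be identified with the dark matter only by comparing its properties with astrophysical data. Colliders mainly measure masses and mass differences, whereas direct and indirect searches measure couplings. One therefore needs to know how far the first determine the second.

The question is hardest in the Minimal Supersymmetric Standard Model (MSSM) when the scalars are too heavy to be produced. For a focus point model, Baltz et al. [1] found that the LHC mass measurements admit bino, wino and higgsino solutions. White and Feroz [2] removed the two false solutions using the ratio of the event counts under the two dilepton endpoints, whose measurement had been studied in [3]. Their result is a posterior at one benchmark, with real and positive $M_1$, $M_2$ and $\mu$. It relies on gluino branching ratios, and hence on the masses of unobserved squarks. It also leaves a tail at large spin-dependent cross-section, which they expected to be irreducible.

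Analytic work has addressed parts of the problem. The mass matrix was inverted through its invariants in [4]. Approximate formulae for the $Z$ coupling, and a maximum found by scanning, appear in [5]. The points at which the couplings vanish were classified in [6], and mixed bino–higgsino states were confronted with direct searches in [7]. Closest to our work, Martin [8] converted direct search limits into bounds on the spectrum of a nearly pure higgsino. He also showed, for real parameters and at leading order in $m_Z$, that its couplings cannot be tuned to zero by a bino–wino cancellation. The full electroweakino parameter space is still explored numerically [9]. We know of no earlier lower bound on these couplings in terms of physical masses that is valid for every composition.

Here we derive such bounds, exactly in $m_Z$. They replace the benchmark study by statements about every spectrum, and they extend it to negative and complex parameters.

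Section 2 fixes the notation, defines the benchmark and collects some properties of the mass matrix. Section 3 derives the bounds, first from the endpoint positions and then from their shapes, and discusses their limitations. We conclude in section 4.

## 2 Background

### 2.1 Neutralino dark matter with heavy scalars

We work at tree level and neglect sfermion exchange. The neutralino mass matrix is

$$
\mathcal M=\begin{pmatrix}
M_1&0&m_Zw_1c_\beta&-m_Zw_1s_\beta\\
0&M_2&m_Zw_2c_\beta&-m_Zw_2s_\beta\\
m_Zw_1c_\beta&m_Zw_2c_\beta&0&-\mu\\
-m_Zw_1s_\beta&-m_Zw_2s_\beta&-\mu&0
\end{pmatrix},\qquad (w_1,w_2)=(-s_W,c_W).
\tag{2.1}
$$

Rephasing the gauginos and higgsinos oppositely makes $\mu$ real, while $M_1$ and $M_2$ may be complex. We take $\tan\beta>1$ and write

$$s=\sin2\beta,\qquad c=|\cos2\beta|,\qquad \nu=\mu s .$$

The physical masses $0<m_1\le m_2\le m_3\le m_4$ are the singular values of $\mathcal M$. The lightest neutralino is a unit vector $n$ with $\mathcal Mn=m_1\bar n$. Its gaugino and higgsino fractions are $G=|n_1|^2+|n_2|^2$ and $H=1-G$. With $z=w_1n_1+w_2n_2$ and $y=c_\beta n_3-s_\beta n_4$, its couplings to the $Z$ and to the Standard Model-like Higgs boson are

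$$
Q=|n_3|^2-|n_4|^2,\qquad g_h=-2m_Z\,\mathrm{Re}(zy)=-\frac{\partial m_1}{\partial\ln m_Z}.
\tag{2.2}
$$

The spin-dependent cross-section on neutrons and the spin-independent cross-section are [10]

$$
\begin{aligned}
\sigma_{\rm SD}&=\frac6\pi G_F^2m_r^2\Big(\sum_{f=u,d,s}T_3^f\Delta_f\Big)^2Q^2\simeq2.4\times10^{-38}\,Q^2\ {\rm cm^2},\\
\sigma_{\rm SI}&=\frac{m_r^2m_N^2f_N^2\,g_h^2}{\pi v^4m_h^4}\simeq9.6\times10^{-48}\,(g_h/{\rm GeV})^2\ {\rm cm^2}.
\end{aligned}
\tag{2.3}
$$

Here $m_r$ is the reduced mass, $\Delta_{u,d,s}=-0.40,\,0.77,\,-0.12$ as in [5], $f_N=0.3$, $v=246$ GeV and $m_h=125$ GeV. The second line assumes that the heavy Higgs bosons decouple. We use $m_Z=91.19$ GeV and $s_W^2=0.23$.

For real parameters the eigenvalues of $\mathcal M$ carry signs. Reversing $M_1$, $M_2$ and $\mu$ together reverses them all, so we take the lightest eigenvalue to be $+m_1$. A neutralino with eigenvalue $x$ that decays to $\tilde\chi^0_1l^+l^-$ through a virtual $Z$ has the known distribution [3, 11]

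$$
\frac{d\Gamma}{dm_{ll}}\propto m_{ll}\,
\frac{[(x+m_1)^2-m_{ll}^2]^{3/2}\,[(x-m_1)^2-m_{ll}^2]^{1/2}\,[(x-m_1)^2+2m_{ll}^2]}{(m_{ll}^2-m_Z^2)^2}.
\tag{2.4}
$$

This vanishes at $m_{ll}=|x|-m_1$, with exponent $1/2$ if $x>0$ and exponent $3/2$ if $x<0$. We call these endpoints *steep* and *shallow* respectively.

### 2.2 Benchmark point

For comparison with [2] we use the same inputs, which come from the point LCC2 of [1]:

$$
m_1=106\pm11,\qquad m_2-m_1=59.5\pm0.5,\qquad m_3-m_1=85.3\pm1.5\quad({\rm GeV}).
\tag{2.5}
$$

We refer to these three intervals as the error box. In the focus point region the lower endpoint is steep and the upper one is shallow [3]. This particular model has long been excluded and serves only as a test case. All the numbers below are direct evaluations of analytic expressions, and no scan or simulation is involved.

### 2.3 Constraining the mixing matrix

The higgsino block of $\mathcal M^\dagger\mathcal M$ has eigenvalues $\mu^2$ and $\mu^2+m_Z^2$. Its gaugino block is ${\rm diag}(|M_1|^2,|M_2|^2)+m_Z^2ww^T$. With $M_*=\min(|M_1|,|M_2|)$, Cauchy's interlacing theorem gives

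$$
m_1<|\mu|\le m_3,\qquad M_*\le m_3,\qquad m_4^2\ge\mu^2+m_Z^2 .
\tag{2.6}
$$

The first inequality is strict for the following reason. Equality would make $(0,0,s_\beta,c_\beta)$ an eigenvector of $\mathcal M^\dagger\mathcal M$, but the image of this vector has gaugino components $m_Z\mu c\,w_a\ne0$.

We may therefore set $d=\mu^2-m_1^2>0$ and solve the last two rows of $\mathcal Mn=m_1\bar n$, as is often done for real parameters (see e.g. [7]):

$$
n_3=-\frac{m_Z}{d}(m_1c_\beta\bar z+\mu s_\beta z),\quad
n_4=\frac{m_Z}{d}(m_1s_\beta\bar z+\mu c_\beta z),\quad
y=-\frac{m_Z}{d}(m_1\bar z+\nu z).
\tag{2.7}
$$

Define $q=m_Z^2|z|^2/d$ and $\lambda=m_1+\nu\cos(2\arg z)$. Substitution gives

$$
Q=cq,\qquad g_h=2\lambda q,\qquad H=q\Big(1+\frac{2m_1\lambda}{d}\Big).
\tag{2.8}
$$

The task is thus to bound the single quantity $q$.

## 3 Dark matter couplings from the dilepton spectrum

### 3.1 Endpoint positions as input

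We first use only $m_1$ and $m_3$, and allow arbitrary phases. For every $\tan\beta>1$ we will show that

$$
\boxed{\;Q\le\frac{\sqrt{1+s}\;m_Z}{2\sqrt2\,m_1+\sqrt{1-s}\;m_Z},\qquad
Q\le\frac{m_Z^2}{2m_1(m_3-m_1)-2m_Z^2}\;}
\tag{3.1}
$$

where the second inequality applies when its denominator is positive. For the lower bound we assume

$$
m_3\sin2\beta<m_1,
\tag{3.2}
$$

and define

$$
\Lambda=m_3^2-m_1^2,\qquad\lambda_\pm=m_1\pm m_3s,\qquad
\tau=\max\big(s_W^2\lambda_+,\ m_1-m_3\cos2\theta_W\big).
$$

We will show that

$$
\boxed{\;\frac1q\le1+\frac{2m_1\lambda_+}{\Lambda}
+\frac{\lambda_+\,(2m_1\Lambda+m_Z^2\lambda_+)}{m_Z^2\,\lambda_-\,\tau}\;}
\tag{3.3}
$$

Since $Q=cq$ and $g_h\ge2\lambda_-q$, this bounds both direct search cross-sections from below. Some condition like (3.2) is necessary: when $M_1=M_2$ and $\nu<-m_1$, the lightest neutralino can be a pure photino with $Q=g_h=0$ [6]. Condition (3.2) holds throughout the error box for $\tan\beta\ge4$.

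**Derivation of the upper bounds.** Multiply the third and fourth rows of $\mathcal Mn=m_1\bar n$ by $n_3$ and $n_4$ respectively and subtract. With $y'=c_\beta n_3+s_\beta n_4$, this gives

$$
m_1Q=m_Z\,zy'\le m_Z\sqrt G\,|y'| .
\tag{3.4}
$$

We have $c_\beta^2|n_3|^2+s_\beta^2|n_4|^2=(H-cQ)/2$ and $2|n_3n_4|\le H$. Hence

$$
|y|^2+|y'|^2\le H,\qquad 2|y'|^2\le(1+s)H-cQ .
$$

The second of these, with $G=1-H$ and the inequality of arithmetic and geometric means, yields

$$
m_1^2Q^2\le\frac{m_Z^2(1+s)}2(1-H)\Big(H-\frac{cQ}{1+s}\Big)
\le\frac{m_Z^2(1+s)}8\Big(1-\frac{cQ}{1+s}\Big)^2 .
$$

Taking the square root and using $c^2=1-s^2$ proves the first bound in (3.1).

For the second, let $u=\max(M_*-m_1,0)$. The gaugino rows imply $u\sqrt G\le m_Z|y|$, so (3.4) gives $2m_1uQ\le2m_Z^2|yy'|\le m_Z^2H$. Also $dQ=cm_Z^2|z|^2\le m_Z^2G$. Adding these,

$$
Q\,(2m_1u+d)\le m_Z^2 .
\tag{3.5}
$$

Now delete the row and column of the heavier gaugino from $\mathcal M^\dagger\mathcal M$. By interlacing, the three eigenvalues of the remaining block are at least $m_1^2$, $\mu^2$ and $m_3^2$. Its trace is at most $M_*^2+2\mu^2+2m_Z^2$, so

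$$m_3^2-(m_1+u)^2\le d+2m_Z^2 .$$

It follows that $2m_1(m_3-m_1-u)\le d+2m_Z^2$, which is trivial when its left side is negative. Inserting this in (3.5) completes the proof of (3.1).

**Derivation of the lower bound.** Regard $\mathbb C$ as $\mathbb R^2$ with inner product $\langle\xi,\eta\rangle={\rm Re}(\bar\xi\eta)$, and define the symmetric maps

$$
K_a\xi=\overline{M_a\xi}-m_1\xi,\qquad L\xi=\frac{m_Z^2}{d}(m_1\xi+\nu\bar\xi).
$$

The eigenvalues of $K_a$ are $\pm|M_a|-m_1$. Those of $L$ are $m_Z^2(m_1\pm\nu)/d$, which are positive by (2.6) and (3.2). By (2.7), the gaugino rows of $\mathcal Mn=m_1\bar n$ read

$$
K_an_a=w_aLz,\qquad a=1,2 .
\tag{3.6}
$$

The real quadratic form ${\rm Re}(\xi^T\mathcal M\xi)-m_1|\xi|^2$ on $\mathbb C^4$ has eigenvalues $\pm m_i-m_1$. Because $m_1$ is the *smallest* mass, exactly four of them are negative. The higgsino block of this form has eigenvalues $\pm|\mu|-m_1$, each twice, and so accounts for two negative directions. Completing the square in the higgsino variables leaves

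$$
F=\sum_a\langle\xi_a,K_a\xi_a\rangle-\langle\zeta,L\zeta\rangle,\qquad\zeta=w_1\xi_1+w_2\xi_2 .
\tag{3.7}
$$

By Sylvester's law of inertia, $F$ has exactly two negative directions. This has two consequences.

First, $|M_a|>m_1$ for both gauginos. If instead $K_a\le0$, then $F$ would be negative definite on a three-dimensional space, spanned by the $\xi_a$ plane and the lowest eigenvector of the other map $K_b$.

Second,

$$
L^{-1}\ge w_1^2K_1^{-1}+w_2^2K_2^{-1}.
\tag{3.8}
$$

To see this, consider the form $\sum_a\langle\xi_a,K_a\xi_a\rangle+2\langle\zeta,\eta\rangle+\langle\eta,L^{-1}\eta\rangle$. Completing the square in $\eta$ gives $F$ plus a positive form, so there are two negative directions in all. Completing the square in the $\xi_a$ instead, we find one negative direction in each $K_a$. The remainder, $L^{-1}-\sum_aw_a^2K_a^{-1}$, can therefore have none.

Let $D=M_*^2-m_1^2>0$. Since ${\rm tr}\,K_a^{-1}=2m_1/(|M_a|^2-m_1^2)$ and $w_a^2\ge s_W^2$, the trace of (3.8) gives

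$$
dD\ge s_W^2m_Z^2(m_1^2-\nu^2)\ge s_W^2m_Z^2\lambda_+\lambda_- .
$$

Evaluating (3.8) on the positive eigenvector of $K_a$ for the lighter gaugino gives

$$
\frac{d}{m_Z^2\lambda_-}\ge\frac{s_W^2}{M_*-m_1}-\frac{c_W^2}{M_*+m_1}=\frac{m_1-M_*\cos2\theta_W}{D}.
$$

As $M_*\le m_3$, these combine to

$$
dD\ge m_Z^2\lambda_-\tau .
\tag{3.9}
$$

It remains to impose the normalisation of $n$. Equation (3.6) says that $\overline{M_an_a}=m_1n_a+w_aLz$. Taking squared moduli and summing over $a$,

$$
DG\le2m_1\langle z,Lz\rangle+|Lz|^2\le q\Big(2m_1\lambda_++\frac{m_Z^2\lambda_+^2}{d}\Big).
$$

With $G+H=1$ and (2.8) this becomes

$$
\frac1q\le1+2m_1\lambda_+\Big(\frac1d+\frac1D\Big)+\frac{m_Z^2\lambda_+^2}{dD}.
$$

By (2.6) we have $(\Lambda-d)(\Lambda-D)\ge0$, that is, $1/d+1/D\le1/\Lambda+\Lambda/(dD)$. Inserting this and (3.9) proves (3.3). The argument used $m_3$ and $s$ only as upper limits, so either may be replaced by a larger number that still satisfies (3.2).

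For $m_Z\ll m_3-m_1\ll m_1$, the two bounds reduce at leading order to

$$
c\,s_W^2\,\frac{1-s}{1+s}\ \lesssim\ \frac{2m_1(m_3-m_1)}{m_Z^2}\,Q\ \lesssim\ 1 .
$$

The higgsino formulae of [8] reach both ends. The lower end is the quasi-blind spot at $m_2=m_1$ with $M_1\mu<0$, and the upper end is $M_1=M_2$ at large $\tan\beta$. Neither constant can be improved.

### 3.2 Endpoint shapes as input

We now take the parameters to be real, so that $\lambda=m_1+\nu$. We assume either (3.2), or that $M_1,M_2,\mu>0$ and $m_1>m_Z$. The second alternative covers the sign choices of [2] at any $\tan\beta$. We will establish three results.

1. If $\tilde\chi^0_2$ gives a steep endpoint and $\tilde\chi^0_3$ a shallow one, then $M_1M_2>0$.

2. If $M_1M_2>0$, the eigenvalues of $\mathcal M$ are $m_1,\ m_+,\ -m_-,\ m_4$, where $\{m_+,m_-\}=\{m_2,m_3\}$. Moreover $u_a\equiv M_a-m_1>0$, and
$$
q=\frac{m_Z^2\,\rho}{(m_+-m_1)(m_-+m_1)},\qquad
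\rho=\frac{c_W^2u_1+s_W^2u_2}{u_1+u_2+m_--m_+}.
\tag{3.10}
$$

3. If $M_1M_2>0$, then
$$
\boxed{\;Q\ge|\cos2\beta|\,\frac{s_W^2m_Z^2}{m_3^2-m_1^2}\;}
\tag{3.11}
$$

For a nearly pure bino with $M_2\to\infty$ one has $Q\simeq c\,s_W^2m_Z^2/(\mu^2-M_1^2)$ [5], so (3.11) is sharp. In other words, this familiar approximation, written in terms of physical masses, is a lower bound for bino, wino, higgsino and mixed states alike.

**Signs of the eigenvalues.** Eliminating the higgsinos from the real matrix $\mathcal M-m_1$ removes one negative and one positive direction. It leaves the singular matrix

$$
B={\rm diag}(u_1,u_2)-\frac{m_Z^2\lambda}{d}\,ww^T .
$$

Suppose first that (3.2) holds. Then $\lambda>0$ and $|M_a|>m_1$, and $\det B=0$ reads

$$
\frac{s_W^2}{u_1}+\frac{c_W^2}{u_2}=\frac{d}{m_Z^2\lambda}>0 .
\tag{3.12}
$$

At least one gaugino mass $M_a$ therefore exceeds $m_1$, and both do if $M_1M_2>0$. If instead $M_b<-m_1$, then $B$ has a negative direction and $\mathcal M$ has two negative eigenvalues. With a steep lower endpoint these must be $-m_3$ and $-m_4$. The trace then gives

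$$M_b=m_1+m_2-m_3-m_4-M_a<-m_4,$$

which is impossible for a diagonal entry. This proves the first result.

Suppose instead that $M_1,M_2,\mu>0$ and $m_1>m_Z$. The mixing terms have norm $m_Z$, so by Weyl's inequality three eigenvalues exceed $-m_Z$ and are therefore positive. The remaining one is at most $-\mu<-m_1$. Thus $\mathcal M-m_1$ has only one negative direction, so $B\ge0$ and again $u_a>0$.

When both $u_a$ are positive, $B$ is a rank-one perturbation of a positive matrix, so its nonzero eigenvalue is positive. Hence $m_1$ is a simple eigenvalue, and $\mathcal M$ has exactly one negative eigenvalue $-m_-$. The characteristic polynomial is

$$
P(x)=(x-M_1)(x-M_2)(x^2-\mu^2)-m_Z^2(x-M_\gamma)(x+\nu),
\tag{3.13}
$$

where $M_\gamma=c_W^2M_1+s_W^2M_2$. Because $-\nu<m_1<M_a$, the equation $P(-m_-)=0$ gives

$$
m_-^2-\mu^2=m_Z^2\sum_aw_a^2\,\frac{m_--\nu}{m_-+M_a}<m_Z^2 .
\tag{3.14}
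$$

By (2.6), $m_-<m_4$. This establishes the sign pattern in the second result.

**The coupling.** Following [6], we differentiate $P(m_1)=0$ with respect to $m_Z$ and obtain $g_h=2m_Z^2\lambda(M_\gamma-m_1)/P'(m_1)$. Comparison with (2.8) gives

$$
q=\frac{m_Z^2\,(c_W^2u_1+s_W^2u_2)}{\delta_+\,\delta_4\,(m_-+m_1)},\qquad
\delta_\pm=m_\pm-m_1,\quad\delta_4=m_4-m_1,
$$

an instance of the eigenvector–eigenvalue identity [12]. The trace of $\mathcal M$ gives $u_1+u_2=\delta_++\delta_4-\delta_-$. Using this to eliminate the unmeasured $\delta_4$ proves (3.10).

Using it to eliminate $u_1+u_2$ instead, and noting that $c_W^2>s_W^2$, we find

$$
q\ge\frac{s_W^2m_Z^2}{m_-+m_1}\cdot\frac{\delta_++\delta_4-\delta_-}{\delta_+\delta_4}.
$$

If $\delta_-\le\delta_+$, the last factor is at least $1/\delta_+$. If $\delta_->\delta_+$, it is at least $1/\delta_-$, because

$$
\delta_-(\delta_++\delta_4-\delta_-)-\delta_+\delta_4=(\delta_--\delta_+)(\delta_4-\delta_-)\ge0 .
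$$

In both cases it is at least $1/(m_3-m_1)$. Since $m_-\le m_3$, this proves (3.11).

**The remaining freedom.** Write $e=m_--m_+$ and $S=m_-+m_1$. Equating (3.13) with its factorised form at $x=M_1$ and $x=M_2$ gives

$$
\begin{aligned}
u_1(\delta_+-u_1)(u_1+S)(u_2+e)&=s_W^2m_Z^2(u_2-u_1)(u_1+\lambda),\\
u_2(u_2-\delta_+)(u_2+S)(u_1+e)&=c_W^2m_Z^2(u_2-u_1)(u_2+\lambda).
\end{aligned}
\tag{3.15}
$$

Eliminating $\lambda$ removes both $\mu$ and $\tan\beta$:

$$
u_2(u_2-\delta_+)(u_2+S)(u_1+e)=\frac{c_W^2}{s_W^2}u_1(\delta_+-u_1)(u_1+S)(u_2+e)+c_W^2m_Z^2(u_2-u_1)^2 .
\tag{3.16}
$$

Every model with $M_1M_2>0$ that fits the three signed masses lies on this curve, which is cubic in $M_2$ at fixed $M_1$. In the spirit of [4], one then finds $\mu^2$ from $\sum_im_i^2=M_1^2+M_2^2+2\mu^2+2m_Z^2$, and $\nu$ from (3.12).

### 3.3 Application to the benchmark

At the benchmark $m_+=m_2$ and $m_-=m_3$, so $M_1M_2>0$ is a consequence of the endpoint shapes.

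**The higgsino solution is excluded.** Take $\mu>0$, as in [2]. Throughout the error box, (3.14) gives

$$
m_3^2-\mu^2<\frac{m_Z^2m_3}{m_3+m_1}<5600\ {\rm GeV^2},
$$

whereas $m_3^2-m_2^2>7900\ {\rm GeV^2}$. Hence $\mu>m_2$. Interlacing applied to $\mathcal M$ gives $\min(M_1,M_2)\le m_2$. There is thus no solution in which $\mu$ is the smallest of the three mass parameters. No event rate is needed for this conclusion.

**The bino solution has a narrow range of couplings.** We define this solution by $u_1\le\delta_+/2$, so that $M_1$ is closer to $m_1$ than to $m_2$. In GeV, the error box gives

$$59\le\delta_+\le60,\qquad23.8\le e\le27.8,\qquad273.8\le S\le320.8 .$$

We first show that $u_2>110$. Suppose otherwise, and divide (3.16) by $u_2^2(u_1+e)$. The left side becomes $(u_2-\delta_+)(u_2+S)/u_2$, which increases with $u_2$ and is less than 200. On the right we use $(1-u_1/u_2)^2\ge1-2u_1/u_2$ and $(c_W^2/s_W^2)(\delta_+-u_1)(u_1+S)\ge27040$. For $u_1\le30$, the right side is then at least

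$$
\frac{6403+182\,u_1}{u_1+27.8}>205,
$$

a contradiction.

Now (3.10) can be written as

$$
\rho=s_W^2+\frac{u_1\cos2\theta_W-s_W^2e}{u_1+u_2+e}.
$$

With $0<u_1\le30$ and $u_2>110$ this gives $0.183<\rho<0.296$. The prefactor $m_Z^2/(\delta_+S)$ lies between 0.432 and 0.515, so $0.079<q<0.153$ for either sign of $\mu$.

For $\mu>0$ we also have $(u_1+\lambda)/(u_1+S)\ge m_1/S>0.343$. If $u_1\le9$, the first line of (3.15) would then require $u_1(\delta_+-u_1)>480$, although this product is at most 459. Hence $u_1>9$ and $\rho>0.219$, giving

$$
0.094<\frac{Q}{|\cos2\beta|}<0.153 .
\tag{3.17}
$$

For $\tan\beta\ge5$ this means

$$
1.8\times10^{-40}\ {\rm cm^2}<\sigma_{\rm SD}<5.7\times10^{-40}\ {\rm cm^2}.
\tag{3.18}
$$

This is a worst-case interval over the whole error box. Its upper end holds for every $\tan\beta$, and is 1.8 times the value at the central masses with $\tan\beta\simeq10$. For $Z$ exchange and masses within the errors, it therefore caps the tail reported in [2].

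| $M_1$ | $M_2$ | $\mu$ | $\tan\beta$ | $m_4$ | $m_{\tilde\chi^\pm_1}$ | $H$ | $Q$ | $\lvert O_{12}\rvert$ |
|---|---|---|---|---|---|---|---|---|
| 113 | 254.6 | −178.3 | 8.6 | 287.4 | 163 | 0.17 | 0.100 | 0.118 |
| 119 | 253.8 | 181.1 | 50 | 292.6 | 156 | 0.23 | 0.111 | 0.103 |
| 123 | 251.0 | 182.7 | 10.2 | 293.8 | 152 | 0.27 | 0.114 | 0.092 |
| 129 | 244.7 | 184.7 | 5.0 | 293.5 | 146 | 0.33 | 0.115 | 0.076 |
| 165.5 | 165.5 | 182.6 | 6.8 | 250.8 | 116 | 0.49 | 0.185 | 0 |
| 170 | 149.4 | 179.7 | 28 | 239.2 | 113 | 0.46 | 0.209 | 0.024 |
| 175 | 128.8 | −175.2 | 8.0 | 223.6 | 110 | 0.39 | 0.226 | 0.067 |

**Table 1:** Points on the curve (3.16) for the central masses in (2.5), with masses in GeV. The first four rows are bino solutions and the last three are on the wino branch. The $Z$ couplings are $O_{ij}=N_{i3}N_{j3}-N_{i4}N_{j4}$, where $N$ diagonalises $\mathcal M$.

**The wino solution needs a rate measurement.** All the rows of table 1 have the same three signed masses. By (2.4), the individual line shapes cannot separate them. The table does show why rates can: on the wino branch $\tilde\chi^0_2$ is almost a photino, and a chargino lies about 50 GeV below it.

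At leading order in the mass gaps, summing over $e$ and $\mu$,

$$
\frac{\Gamma(\tilde\chi^0_2\to\tilde\chi^0_1l^+l^-)}{\Gamma(\tilde\chi^0_2\to\tilde\chi^\pm_1f\bar f')}
\approx\frac{0.021\,O_{12}^2}{V^2+3A^2}\left(\frac{m_2-m_1}{m_2-m_{\tilde\chi^\pm_1}}\right)^5,
$$

where $gV$ and $gA$ are the vector and axial $W$ couplings. The ratio vanishes in the fifth row. In the last two rows $V^2+3A^2\approx0.11$ and $0.08$, and the ratio is about $2\times10^{-4}$ and $2\times10^{-3}$.

In the study [3], more than 1% of gluinos give a lepton pair from $\tilde\chi^0_2$. These three points would fall well short even if every gluino decayed to $\tilde\chi^0_2$. This last observation is an estimate at three points, and we have not proved it over the error box.

### 3.4 Discussion

The lower bounds do not require the endpoints to be identified. Assume, as is usual, that a three-body endpoint is visible only if the parent cannot decay to $\tilde\chi^0_1Z$. Two distinct endpoints need a parent heavier than $\tilde\chi^0_2$, so they imply $m_3<m_1+m_Z$. For $M_1M_2>0$, $m_1\ge100$ GeV and $\tan\beta\ge10$, (3.1) and (3.11) then fix $Q$ to within a factor of four. Table 2 gives examples.

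| $m_1$/GeV | 200 | 400 | 700 |
|---|---|---|---|
| Upper bound on $Q$ | 0.155 | 0.083 | 0.049 |
| Lower bound on $Q$, real with $M_1M_2>0$ | 0.041 | 0.023 | 0.013 |
| Lower bound on $Q$, any phases | 0.012 | 0.009 | 0.006 |
| Lower bound on $\sigma_{\rm SI}$, real with $M_1M_2>0$ | 140 | 190 | 220 |
| Lower bound on $\sigma_{\rm SI}$, any phases | 13 | 30 | 52 |
| Approximate LZ limit on $\sigma_{\rm SI}$ | 0.6 | 1.2 | 2.1 |

**Table 2:** Bounds for any spectrum with $m_3\le m_1+m_Z$ and $\tan\beta\ge10$. Cross-sections are in units of $10^{-47}\,{\rm cm^2}$. The LZ limit [13] is approximated by $3\times10^{-47}(m_1/{\rm TeV})\ {\rm cm^2}$, as in [8].

At these masses, and with the heavy Higgs bosons decoupled, two endpoints would limit the neutralino to about 1% of the local dark matter. Allowing any signs and phases raises this only to about 5%. A light second Higgs doublet can cancel the spin-independent amplitude [7, 14], but it leaves the bound on $\sigma_{\rm SD}$ untouched.

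There is also a lower bound for indirect searches. For real parameters and $m_1>m_Z$, the threshold cross-section into $Z$ pairs is [10, 15]

$$
\sigma v=\frac{g^4m_1^2}{64\pi c_W^4}\Big(1-\frac{m_Z^2}{m_1^2}\Big)^{3/2}\Sigma^2,\qquad
\Sigma=\sum_j\frac{O_{1j}^2}{m_1^2+m_j^2-m_Z^2}.
$$

The $O_{1j}$ are the components of $(0,0,n_3,-n_4)$ in the mass basis. Hence $\sum_jO_{1j}^2=H$ and $\sum_jO_{1j}^2m_j^2\le(\mu^2+m_Z^2)H$. Jensen's inequality, followed by (2.6), (2.8) and (3.2), gives

$$
\Sigma\ge\frac{H}{m_1^2+\mu^2}\ge\frac{q}{m_1^2+m_3^2}\Big(1+\frac{2m_1\lambda_-}{\Lambda}\Big).
\tag{3.19}
$$

With (3.3) or (3.11), this bounds the total threshold annihilation cross-section from below in terms of $m_1$, $m_3$ and $\tan\beta$.

Our results have three main limitations. They hold at tree level: loop corrections that merely shift the parameters of (2.1) preserve the form of the bounds, but other corrections are not included. We have not studied how well a detector can distinguish steep from shallow endpoints, a question considered in [11], although section 3.1 does not depend on this. Finally, we obtain no bound on the relic density, so the uncertainty from the $A$ pole found in [2] remains.

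## 4 Conclusions

We have shown that, when the sfermions are heavy, the link between the dilepton spectrum and the dark matter couplings follows from the structure of the neutralino mass matrix and is not special to a benchmark. Provided that $m_3\sin2\beta<m_1$, the masses $m_1$ and $m_3$ bound the $Z$ coupling from both sides and the Higgs coupling from below, for any composition and any phases. For real parameters, the endpoint shapes of the focus point region force the gaugino masses to have the same sign, and the sharp bound (3.11) then applies.

At the benchmark, the shapes remove the higgsino solution without any knowledge of gluino decays, and they confine the spin-dependent cross-section of the bino solution to the interval (3.18). Extending the inequalities to one loop and to the relic density would be natural next steps.
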